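# A SHORT PROOF OF EXISTENCE AND UNIQUENESS FOR ANTICIPATED BACKWARD STOCHASTIC DIFFERENTIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of the theorem of Peng and Yang that an anticipated backward stochastic differential equation (anticipated BSDE) with a Lipschitz generator has a unique solution. The proof is one contraction on the whole time interval, obtained from Pythagoras' theorem and a geometric series. It uses neither Itô's formula nor a pasting of local solutions, and it needs fewer assumptions on the anticipation times.

**1. Introduction.** Consider the anticipated BSDE

$$
\begin{cases}
-dY_t=f(t,Y_t,Z_t,Y_{t+\delta(t)},Z_{t+\zeta(t)})\,dt-Z_t\,dW_t, & t\in[0,T];\\
Y_t=\xi_t,\quad Z_t=\eta_t, & t\in[T,T+K].
\end{cases}
\tag{1}
$$

Peng and Yang [11] arrived at such equations as the duals of stochastic differential delay equations. Their main result, Theorem 4.2 of [11], states that (1) has a unique adapted solution when $f$ is Lipschitz. It extends the theorem of Pardoux and Peng [10], and the comparison theorem and the control application in [11] both rest on it.

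The proofs known to us are of two kinds. The first, used in [11], follows El Karoui, Peng and Quenez [5]. One applies Itô's formula to $e^{\beta t}|Y_t|^2$, checks that the resulting stochastic integral is a martingale, and absorbs the cross term. This gives the "basic estimate," quoted in [11] as Lemma 3.1, and then a contraction for the pair $(Y,Z)$. Cheng and Yang [2] also use Itô's formula, for more general generators.

The second kind is due to Cheridito and Nam ([3], Section 3.2). They avoid Itô's formula by solving a fixed point problem for a terminal random variable. This works on a short interval, so they redefine the generator and solve again on each earlier interval, and then paste the solutions together.

Our proof needs neither the basic estimate nor the local construction. We take the drift $g$ as the only unknown and measure it by its $L^2$ norms on the tails $[t,T]$. These norms fit the problem: the assumption on the anticipation time is an inequality between tails, and orthogonality gives an exact formula for the tail of $Z$. With a weighted supremum of the tails as the norm, the contraction comes from the single line (6) below.

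Several ingredients are borrowed. Liang, Lyons and Qian [8] took the finite variation part of $Y$ as the unknown, working on short intervals. Lemma 2.1 is classical. For equations without anticipation, El Karoui and Huang [4] and Papapantoleon, Possamaï and Saplaouras [9] derived weighted integral estimates from conditional expectations in place of Itô's formula. Weighted supremum norms go back to Bielecki [1]. What we add is the use of such a norm on the tails of the drift, which also dispenses with the weighted integral estimates.

Section 2 fixes the notation and treats a given drift. Section 3 states and proves the theorem.

**2. Preliminaries.** Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathscr F,P)$, and let $(\mathscr F_t)_{t\ge0}$ be its augmented filtration. Fix $T>0$ and $K\ge0$. Vectors and matrices carry the Euclidean norm $|\cdot|$. We write:

- $L^2(\mathscr F_t;\mathbb R^m)$ for the square integrable $\mathscr F_t$-measurable random vectors, with norm $\|X\|_{L^2}=(E|X|^2)^{1/2}$;
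- $L^2_{\mathscr F}(a,b;\mathbb R^m)$ for the Hilbert space of progressively measurable processes with $E\int_a^b|\varphi_s|^2ds<\infty$;
- $S^2_{\mathscr F}(a,b;\mathbb R^m)$ for the continuous adapted processes with $E\sup_{a\le s\le b}|\varphi_s|^2<\infty$.

We put $H=L^2_{\mathscr F}(0,T;\mathbb R^m)$. A process is taken to be zero outside its interval of definition, and its tail norms are

$$
\|\varphi\|_t=\Big(E\int_t^\infty|\varphi_s|^2\,ds\Big)^{1/2},\qquad t\ge0.
$$

From stochastic calculus we use only the following two facts (see [7], Sections 3.2 and 3.4).

(a) If $Z\in L^2_{\mathscr F}(0,T;\mathbb R^{m\times d})$, then $\int_0^\cdot Z_s\,dW_s$ is a martingale in $S^2_{\mathscr F}(0,T;\mathbb R^m)$, and $\|\int_t^TZ_s\,dW_s\|_{L^2}=\|Z\|_t$.

(b) Every $X\in L^2(\mathscr F_T;\mathbb R^m)$ equals $E[X]+\int_0^TZ_s\,dW_s$ for some such $Z$.

Fact (b), the martingale representation theorem, is what solvability of (1) means when $f=0$, so it cannot be avoided.

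LEMMA 2.1. *Fix $\xi_T\in L^2(\mathscr F_T;\mathbb R^m)$. For each $g\in H$, exactly one pair $(Y^g,Z^g)\in S^2_{\mathscr F}(0,T;\mathbb R^m)\times L^2_{\mathscr F}(0,T;\mathbb R^{m\times d})$ satisfies*

$$
Y_t=\xi_T+\int_t^Tg_s\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].
\tag{2}
$$

*For $g,g'\in H$ and $t\in[0,T]$,*

$$
\|Y^g_t-Y^{g'}_t\|_{L^2}^2+\|Z^g-Z^{g'}\|_t^2=\Big\|\int_t^T(g_s-g'_s)\,ds\Big\|_{L^2}^2.
\tag{3}
$$

PROOF. By (b), write $\xi_T+\int_0^Tg_s\,ds=c+\int_0^TZ_s\,dW_s$ with $c$ constant. Then $Y_t=c-\int_0^tg_s\,ds+\int_0^tZ_s\,dW_s$ satisfies (2), and it lies in $S^2_{\mathscr F}$ by (a).

If $(Y,Z)$ and $(Y',Z')$ are any solutions for $g$ and $g'$, then

$$
(Y_t-Y'_t)+\int_t^T(Z_s-Z'_s)\,dW_s=\int_t^T(g_s-g'_s)\,ds.
$$

The first term is $\mathscr F_t$-measurable, and the second has conditional mean zero given $\mathscr F_t$. They are therefore orthogonal, and Pythagoras' theorem with (a) gives (3). Taking $g=g'$ gives uniqueness. $\square$

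**3. Existence and uniqueness theorem.** Let $\delta,\zeta:[0,T]\to[0,\infty)$ be Borel functions with the following properties.

(i) $s+\delta(s)\le T+K$ and $s+\zeta(s)\le T+K$ for all $s\in[0,T]$.

(ii) There is $L\ge0$ such that, for every $t\in[0,T]$ and every integrable $\phi\ge0$,

$$
\int_t^T\phi(s+\zeta(s))\,ds\le L\int_t^{T+K}\phi(s)\,ds.
$$

For $s\in[0,T]$, the generator $f(s,y,z,U,V)$ takes values in $L^2(\mathscr F_s;\mathbb R^m)$. Its arguments are $y\in\mathbb R^m$, $z\in\mathbb R^{m\times d}$, $U\in L^2(\mathscr F_{s+\delta(s)};\mathbb R^m)$ and $V\in L^2(\mathscr F_{s+\zeta(s)};\mathbb R^{m\times d})$. We assume:

(H1) There is $C>0$ such that, for all $s$ and all values of the arguments,

$$
|f(s,y,z,U,V)-f(s,y',z',U',V')|\le C\big(|y-y'|+|z-z'|+E^{\mathscr F_s}[\,|U-U'|+|V-V'|\,]\big).
$$

(H2) $E\int_0^T|f(s,0,0,0,0)|^2\,ds<\infty$.

Let $\mathcal B=S^2_{\mathscr F}(0,T+K;\mathbb R^m)\times L^2_{\mathscr F}(0,T+K;\mathbb R^{m\times d})$. For $(Y,Z)\in\mathcal B$, put

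$$
F(Y,Z)_s=f(s,Y_s,Z_s,Y_{s+\delta(s)},Z_{s+\zeta(s)}),\qquad s\in[0,T].
$$

REMARK 3.1. 1. The assumptions of [11], Theorem 4.2, imply ours. That theorem also asks that $\delta$ and $\zeta$ be continuous and that $\delta$ satisfy (ii).

2. As usual, $F(Y,Z)$ is understood to be progressively measurable, so that (1) makes sense. This convention is tacit in [11] and explicit in [3]. By monotone convergence, (ii) extends to $[0,\infty]$-valued $\phi$. Hence, for almost every $s$, the variable $Z_{s+\zeta(s)}$ is square integrable and does not depend on the representative of $Z$.

THEOREM 3.2. *Assume* (i), (ii), (H1) *and* (H2). *For every $\xi\in S^2_{\mathscr F}(T,T+K;\mathbb R^m)$ and $\eta\in L^2_{\mathscr F}(T,T+K;\mathbb R^{m\times d})$, the anticipated BSDE* (1) *has exactly one solution $(Y,Z)\in\mathcal B$.*

PROOF. Let $(\hat Y,\hat Z)$ be the difference of two pairs $(Y,Z),(Y',Z')\in\mathcal B$. By (H1) and the conditional Jensen inequality, for almost every $s$,

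$$
\|F(Y,Z)_s-F(Y',Z')_s\|_{L^2}\le C\big(\|\hat Y_s\|_{L^2}+\|\hat Y_{s+\delta(s)}\|_{L^2}+\|\hat Z_s\|_{L^2}+\|\hat Z_{s+\zeta(s)}\|_{L^2}\big).
$$

Take the $L^2(t,T)$ norm in $s$, and apply (ii) with $\phi(r)=E|\hat Z_r|^2$ to the last term. With $\kappa=C(2\sqrt T+1+\sqrt L)$, we obtain

$$
\|F(Y,Z)-F(Y',Z')\|_t\le\kappa\max\Big\{\sup_{r\ge t}\|\hat Y_r\|_{L^2},\ \|\hat Z\|_t\Big\},\qquad t\in[0,T].
\tag{4}
$$

The choice $(Y',Z')=(0,0)$, together with (H2), shows that $F$ maps $\mathcal B$ into $H$.

For $g\in H$, extend the pair $(Y^g,Z^g)$ of Lemma 2.1 by $(\xi,\eta)$ on $[T,T+K]$. The extended pair lies in $\mathcal B$, so we can define

$$
\Phi:H\to H,\qquad \Phi(g)=F(Y^g,Z^g).
$$

If $g=\Phi(g)$, then $(Y^g,Z^g)$ solves (1). Conversely, let $(Y,Z)\in\mathcal B$ solve (1) and put $g=F(Y,Z)$. Lemma 2.1 gives $(Y,Z)=(Y^g,Z^g)$, and so $g=\Phi(g)$. It therefore suffices to show that $\Phi$ has exactly one fixed point.

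Set $h=(4\kappa)^{-2}$ and

$$
N(g)=\sup_{t\ge0}\,2^{t/h}\|g\|_t.
\tag{5}
$$

Since $\|g\|_0\le N(g)\le2^{T/h}\|g\|_0$, this is a complete norm on $H$. Let $g,g'\in H$ and $\hat g=g-g'$. Split the integral of $\hat g$ into pieces of length $h$, and apply the Cauchy–Schwarz inequality to each piece:

$$
\Big\|\int_t^T\hat g_s\,ds\Big\|_{L^2}
\le\sum_{k\ge0}\sqrt h\,\|\hat g\|_{t+kh}
\le\sqrt h\sum_{k\ge0}2^{-t/h-k}N(\hat g)
=2\sqrt h\,2^{-t/h}N(\hat g).
\tag{6}
$$

By (3), the right-hand side bounds both $\|Z^g-Z^{g'}\|_t$ and $\|Y^g_t-Y^{g'}_t\|_{L^2}$. It decreases in $t$, and $Y^g=Y^{g'}$ after time $T$, so it also bounds $\sup_{r\ge t}\|Y^g_r-Y^{g'}_r\|_{L^2}$. Now (4) gives

$$
N\big(\Phi(g)-\Phi(g')\big)\le2\kappa\sqrt h\,N(\hat g)=\tfrac12N(g-g').
$$

Banach's fixed point theorem completes the proof. $\square$

The next example is covered by Theorem 3.2 but not by the hypotheses of [11].

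EXAMPLE 3.3. Let $m=d=1$, $K=0$ and $0<\tau<T$, and consider

$$
Y_t=W_T+\int_t^TE^{\mathscr F_s}[Y_{s\vee\tau}]\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].
$$

Here $\delta(s)=(\tau-s)^+$ violates the inequality in (ii), as $\phi=\mathbf 1_{\{\tau\}}$ shows. The unique solution is $(a(t)W_t,a(t))$, where $a'(t)=-a(t\vee\tau)$ and $a(T)=1$. Explicitly, $a(t)=e^{T-t\vee\tau}\big(1+(\tau-t)^+\big)$.

REMARK 3.4. The proof uses the generator only through (4) and the fact that $F$ maps $\mathcal B$ into $H$. It therefore applies unchanged to any map $F:\mathcal B\to H$ satisfying (4), even one that depends on the whole future of $(Y,Z)$. Generators of this kind were treated by other methods in [2, 3, 12]. Dependence on the future of $Y$ through a supremum is already allowed in [2, 6], so the weaker assumption on $\delta$ is a by-product of the proof and is not claimed as new.

## REFERENCES

[1] Bielecki, A. (1956). Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires. *Bull. Acad. Polon. Sci. Cl. III* **4** 261–264.

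[2] Cheng, G. and Yang, S. (2025). Infinite anticipation backward stochastic differential equations. arXiv:2511.15548.

[3] Cheridito, P. and Nam, K. (2017). BSE's, BSDE's and fixed-point problems. *Ann. Probab.* **45** 3795–3828.

[4] El Karoui, N. and Huang, S.-J. (1997). A general result of existence and uniqueness of backward stochastic differential equations. In *Backward Stochastic Differential Equations. Pitman Res. Notes Math. Ser.* **364** 27–36. Longman, Harlow.

[5] El Karoui, N., Peng, S. and Quenez, M. C. (1997). Backward stochastic differential equations in finance. *Math. Finance* **7** 1–71.

[6] Fujii, M. and Takahashi, A. (2017). Anticipated backward SDEs with jumps and quadratic-exponential growth drivers. arXiv:1705.02440.

[7] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[8] Liang, G., Lyons, T. and Qian, Z. (2011). Backward stochastic dynamics on a filtered probability space. *Ann. Probab.* **39** 1422–1448.

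[9] Papapantoleon, A., Possamaï, D. and Saplaouras, A. (2018). Existence and uniqueness results for BSDE with jumps: The whole nine yards. *Electron. J. Probab.* **23**. arXiv:1607.04214.

[10] Pardoux, E. and Peng, S. (1990). Adapted solution of a backward stochastic differential equation. *Systems Control Lett.* **14** 55–61.

[11] Peng, S. and Yang, Z. (2009). Anticipated backward stochastic differential equations. *Ann. Probab.* **37** 877–902.

[12] Yang, Z. and Elliott, R. J. (2013). Some properties of generalized anticipated backward stochastic differential equations. *Electron. Commun. Probab.* **18** no. 63, 1–10.
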